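\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Cantor Spectrum and its Failure]{Cantor Spectrum and its Failure for Long-Range Jacobi Matrices with Dynamically Defined Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real symmetric matrices on $\ell^2(\Z)$ with dynamically defined coefficients and power-law off-diagonal decay. Over every aperiodic system, in particular over every generalized skew-shift, we construct one such family $K$ with continuous coefficients so that, for \emph{every} dynamically defined Jacobi matrix $J$ and every $\lambda\ne0$, the operator $J+\lambda K$ almost surely has purely absolutely continuous spectrum, equal to the closure of its interior. Thus generic Cantor spectrum, generic singular spectrum and localization at large coupling all fail. In the other direction, we prove that over irrational rotations and minimal Cantor systems, a generic continuous potential gives Cantor spectrum once the power law is fast enough.
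\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$. We call $T$ a generalized skew-shift if it is strictly ergodic and has a translation of an infinite compact abelian group as a factor. Irrational rotations and the standard skew-shift are examples. A function $f\in C^0(X,\R)$ defines the potentials $f(T^nx)$. We are interested in what can be done to the spectrum of a given operator by choosing $f$.

For nearest-neighbor hopping the answer is well known. Avila, Bochi and Damanik \cite{ABD1} proved that a Schr\"odinger operator over a generalized skew-shift has Cantor spectrum for generic $f$. Jun \cite{Jun} proved the same for Jacobi and CMV matrices. Generically, all gaps allowed by gap labelling are open \cite{ABD2,DL}. Moreover, Avila and Damanik \cite{AD1} showed that for generic $f$ the Schr\"odinger operator has no absolutely continuous spectrum; see \cite{AD2} for the analogue in $\ell^\infty(\Z)$. In short, intervals in the spectrum and absolutely continuous spectrum can always be destroyed by a small potential.

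All of these proofs use $2\times2$ cocycles. They do not reveal whether the phenomenon belongs to one-dimensional ergodic operators in general, or only to those with short hopping. In this paper we show that both behaviors occur among operators whose hopping decays like a power, and that the exponent decides between them.

Our main result is negative. There is a fixed continuous long-range term $K$ after whose addition \emph{no} dynamically defined potential, small or large, produces Cantor spectrum or any singular spectrum. The term $K$ is a sum of Gaussian blocks of growing size. Its model is the ultrametric ensemble \cite{FOR}, for which von Soosten and Warzel \cite{vSW} proved continuity of the spectral measures. The new point is the order of the quantifiers. The blocks are fixed first, and the potential may then be chosen with full knowledge of them, as it is in every gap-opening argument.

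Our second result extends the theorems of \cite{ABD1,Jun} on Cantor spectrum to hopping of infinite range with fast power-law decay, over irrational rotations and minimal Cantor systems. No transfer matrices exist in this setting. We use scattering matrices instead, together with an inequality from the recent work \cite{OAI} on the planar Anderson model.

\section{Statement of results}

A matrix $A$ has \emph{bandwidth} at most $R$ if $A(m,n)=0$ for $|m-n|>R$.

\begin{defn}
A uniformly bounded family $(H_x)_{x\in X}$ of real symmetric operators on $\ell^2(\Z)$ is \emph{covariant} if $H_x(m,n)=H_{T^mx}(0,n-m)$. It is \emph{continuous} (respectively, \emph{measurable}) if each function $x\mapsto H_x(0,k)$ is. It has \emph{decay exponent} $\beta>0$ if there is $C$ such that, for all $x$ and $R\ge1$, the operator $H_x$ is within $CR^{-\beta}$ in norm of a real symmetric matrix of bandwidth at most $R$.
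\end{defn}

Jacobi matrices with bounded dynamically defined coefficients have every decay exponent. We write $H+f$ for the family obtained by adding the potential $f(T^nx)$ to $H_x$.

The approximants in the definition can be chosen covariant. Indeed, multiply the $k$-th diagonal by the $k$-th coefficient of a de la Vall\'ee Poussin kernel. This operation has norm at most $3$, fixes matrices of bandwidth $R$, and produces bandwidth at most $2R$.

Given an invariant probability measure, the \emph{density of states} is the average of the spectral measures of the unit vector at the origin. If the measure is ergodic, its support is the almost sure spectrum. If $T$ is minimal and $H$ is continuous with some decay exponent, its support is $\sigma(H_x)$ for every $x$. As in \cite{ABD1,Jun}, \emph{Cantor spectrum} means that this set is nowhere dense.

\subsection{Slowly decaying hopping}

We allow the added operator to depend on an extension of the base dynamics, so that random potentials are included.

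\begin{thm}\label{slow}
Let $\mu$ be a $T$-invariant probability measure giving no weight to periodic points. There is a continuous covariant family $K$ with decay exponent $1/200$ which has the following property.

Let $(Y,\hat T,\PP)$ be any invertible measure-preserving system with a factor map $\pi$ onto $(X,T,\mu)$. Let $B$ be any measurable covariant family over $Y$ with decay exponent $2$, let $\lambda\in\R\setminus\{0\}$, and put $H_y=B_y+\lambda K_{\pi(y)}$. Then
\begin{enumerate}
\item[(a)] $H_y$ has purely absolutely continuous spectrum for almost every $y$;
\item[(b)] the support of the density of states is the closure of its interior.
\end{enumerate}
\end{thm}

\begin{cor}
Let $T$ be a generalized skew-shift, let $J$ be a continuous covariant family of Jacobi matrices, and let $\lambda\neq0$. For every $f\in C^0(X,\R)$, the spectrum of $J+\lambda K+f$ is the closure of its interior, and it is purely absolutely continuous for almost every $x$. Furthermore, $\sigma(J_x+\lambda K_x+V)$ contains an interval for every $x\in X$ and every real $V\in\ell^\infty(\Z)$.
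\end{cor}

\subsection{Rapidly decaying hopping}

\begin{thm}\label{fast}
Let $T$ be a minimal homeomorphism of a Cantor set or an irrational rotation of the circle. Let $H$ be a continuous covariant family with decay exponent $\beta>17$. In the case of a rotation, assume that $H_x(0,1)\ne0$ for all $x$. Then $H+f$ has Cantor spectrum for generic $f\in C^0(X,\R)$.
\end{thm}

Some hypothesis on the hopping is needed over the circle, as $H=0$ shows.

\subsection{Discussion of the results}

Fix any irrational frequency. Together, the two theorems show that generic Cantor spectrum for quasi-periodic operators holds above a critical decay exponent and can fail below it. This exponent lies in $[1/200,17]$. We have not tried to optimize either bound.

Since $\lambda$ is arbitrary, every Jacobi family over a generalized skew-shift is a norm limit of families for which no continuous potential gives Cantor spectrum. Theorem~\ref{slow} also applies to independent bounded random potentials of any strength, and to cosine or monotone potentials at any coupling. This contrasts with the localization theorems for faster power laws \cite{AM,Shi}.

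The obstruction in Theorem~\ref{slow} is a count of parameters. A Gaussian block of size $n$ has about $n^2$ independent entries, while a potential on the block has only $n$. So one block can satisfy Pastur's self-consistent equation \cite{Pa} for all potentials at once. A count of this kind underlies Voiculescu's theorem on the absence of Cartan subalgebras \cite{Vo}. Our use of the equation follows Biane's subordination theory \cite{Bi}.

Several questions remain open. The family $K$ is not translation invariant, Theorem~\ref{fast} does not cover the skew-shift, and we do not treat CMV matrices. We were also unable to decide whether Cantor spectrum is generic for nearest-neighbor quasi-periodic operators on $\Z^2$; see \cite{HLQZ,KPS} for special classes. The estimates of Lemma~\ref{block} below are exactly borderline in that dimension.

\section{Results for random and dissipative matrices}

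We recall three known results. By GOE we mean the real symmetric $n\times n$ matrix $\Xi$ whose entries on and above the diagonal are independent centered Gaussians, of variance $2/n$ on the diagonal and $1/n$ off it. We write $\Re A=(A+A^*)/2$ for a matrix $A$.

\begin{lem}[{\cite[Chapter 2]{AGZ}}]\label{gauss}
For the GOE, the probability that $\|\Xi\|\le3$ tends to $1$ as $n\to\infty$. If $\Phi$ is real valued and $L$-Lipschitz for the Hilbert--Schmidt norm, then $|\Phi(\Xi)-\E\Phi(\Xi)|>s$ has probability at most $2e^{-ns^2/4L^2}$.
\end{lem}

\begin{lem}[{\cite[Lemma 3.1]{AENSS}}]\label{weak}
There is a universal $C$ such that every $N\times N$ matrix $b$ with $\Re b>0$ satisfies
$$\big|\{t\in\R:\|(b+it)^{-1}\|>s\}\big|\le CN/s\qquad\text{for all }s>0.$$
\end{lem}

Let $L,L'$ be invertible bounded self-adjoint operators on $\ell^2(\Z)$ whose difference has finitely many nonzero entries. Put
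$$\iota(L,L')=\Tr\big(1_{(0,\infty)}(L')-1_{(0,\infty)}(L)\big).$$
This is the spectral flow through $0$ along the segment from $L$ to $L'$.

\begin{lem}[see \cite{ASS,Ph}]\label{flow}
The number $\iota$ is an integer, and $\iota(L,L'')=\iota(L,L')+\iota(L',L'')$. It is constant under norm-continuous deformations of the pair through invertible operators whose difference stays supported in a fixed finite set. If $L'\ge L$, then $\iota(L,L')\ge0$, with equality if and only if every operator on the segment is invertible.
\end{lem}

\section{Proof of results}

\subsection{Proof for slowly decaying hopping}

We first find one matrix that works for all band matrices at once.

\begin{lem}\label{dyson}
For all large $n$ there is a real symmetric $n\times n$ matrix $\Xi_n$, with $\|\Xi_n\|\le3$, having the following property. Put $\delta=n^{-3/50}$. Let $A$ be real symmetric, with bandwidth at most $n^{1/5}$ and $\|A\|\le n$. Let $\sigma\in[-1,1]$, $\Im z\ge\delta/2$ and $|z|\le n$. Put $G=(A+\sigma\Xi_n-z)^{-1}$ and $m=\frac1n\Tr G$. Then
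\begin{equation}\label{dys}
\frac1n\sum_{k=1}^n\big|G(k,k)-(A-z-\sigma^2m)^{-1}(k,k)\big|\le Cn^{-13/100},
\end{equation}
where $C$ is universal.
\end{lem}

\begin{proof}
Fix $A,\sigma,z$, and let $\Xi$ be a GOE matrix. Let $D$ be diagonal with entries in $\{\pm1,\pm i\}$. The function $\frac1n\Tr DG$ of $\Xi$ has Lipschitz constant at most $4\delta^{-2}n^{-1/2}$. By Lemma~\ref{gauss},
\begin{equation}\label{conc}
\big|\tfrac1n\Tr D(G-\E G)\big|\le n^{-1/4}
\end{equation}
outside an event of probability at most $4\exp(-c\delta^4n^{3/2})=4\exp(-cn^{1.26})$. The same lemma gives $\E|m-\bar m|\le C\delta^{-2}/n$, where $\bar m=\E m$.

Put $g=(A-z-\sigma^2\bar m)^{-1}$. Since $\Im\bar m>0$, we have $\|g\|\le2/\delta$. Also $G=g-g(\sigma\Xi+\sigma^2\bar m)G$. Gaussian integration by parts gives $\E[\Xi G]=-\sigma\E[mG+G^2/n]$. Hence
$$\E G-g=\sigma^2g\,\E\big[(m-\bar m)G+G^2/n\big],\qquad \|\E G-g\|\le C\delta^{-4}/n.$$

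Suppose that \eqref{conc} holds for all $D$. Taking $D=1$, we see that replacing $\bar m$ by $m$ changes $g$ by at most $4\delta^{-2}n^{-1/4}=4n^{-13/100}$. For any complex numbers $w_k$, some $D$ satisfies $\sum|w_k|\le\sqrt2\,|\sum D_{kk}w_k|$. This proves \eqref{dys} for the given $A,\sigma,z$.

Now let $\sigma$, $z$ and the $O(n^{6/5})$ entries of $A$ run over grids of mesh $n^{-10}$. Together with the $4^n$ matrices $D$, there are at most $\exp(Cn^{6/5}\log n)$ cases. So for large $n$, some $\Xi$ with $\|\Xi\|\le3$ satisfies \eqref{conc} in all of them. The left side of \eqref{dys} is $C\delta^{-4}$-Lipschitz in $(A,\sigma,z)$, with the operator norm on $A$. The estimate therefore extends to all parameters.
\end{proof}

We now define $K$. Take a large integer $n_1$ and set
$$n_{j+1}=n_j^5,\qquad t_j=n_j^{-1/100},\qquad \delta_j=t_j^6=n_j^{-3/50}.$$
Note that $t_{j+1}=t_j^5$.

By Rokhlin's lemma and the regularity of $\mu$, there is a compact set $U_j$ such that the sets $T^kU_j$, $0\le k<n_j$, are disjoint and have total measure at least $1-1/n_j$. Choose an open set $O_j\supset U_j$ whose first $n_j$ iterates are still disjoint. Choose a continuous $\varphi_j:X\to[0,1]$ that equals $1$ on $U_j$ and vanishes outside $O_j$.

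Let $K_{j,x}$ be the sum, over $p\in\Z$, of the matrices $\varphi_j(T^px)\Xi_{n_j}$ placed on the intervals $[p,p+n_j)$. The intervals with nonzero coefficient are disjoint. Thus $K_j$ is continuous and covariant, with norm at most $3$ and bandwidth less than $n_j$. Put
$$K=\sum_{j\ge1}\sqrt{t_j}\,K_j .$$
Since $\sum_{n_j>R}\sqrt{t_j}\le CR^{-1/200}$, the family $K$ is continuous and has decay exponent $1/200$.

Fix $Y$, $B$ and $\lambda$ as in Theorem~\ref{slow}. From now on $\E$ denotes integration over $Y$. Constants may depend on $B$ and $\lambda$, and $j$ is assumed large in terms of them. Put
$$H^j_y=B_y+\lambda\sum_{l\le j}\sqrt{t_l}\,K_{l,\pi(y)},\qquad G^j_k(z)=(H^j_y-z)^{-1}(k,k),\qquad\tau_j=\lambda^2t_j .$$
Let $M$ bound all the norms $\|H^j_y\|$.

A \emph{$j$-block} of $y$ is an interval $[p,p+n_j)$ with $T^p\pi(y)\in U_j$. For a $j$-block $I$ we write
$$m_I(z)=\avg_{k\in I}G^j_k(z),\qquad \tilde m_I(z)=\avg_{k\in I}G^{j-1}_k(z),\qquad \omega_I(z)=z+\tau_jm_I(z).$$

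The event $Y_j$ that $0$ lies in a $j$-block has probability at least $1-1/n_j$. By invariance, the integral of a function $\Phi(y)$ over $Y_j$ does not change if we replace it by the average of $\Phi(\hat T^ky)$ over the block containing $0$. We refer to this as \emph{averaging over blocks}.

\begin{lem}\label{sub}
For every $j$-block $I$, and all $z$ with $\Im z\ge\delta_j/2$ and $|z|\le n_j$,
$$\avg_{k\in I}\big|G^j_k(z)-G^{j-1}_k(\omega_I(z))\big|\le\delta_j^2 .$$
\end{lem}

\begin{proof}
Write $n=n_j$ and $\delta=\delta_j$. We make two changes in both $H^{j-1}_y$ and $H^j_y$.

First, we replace $B_y$ by a matrix of bandwidth at most $n_{j-1}=n^{1/5}$. The error has norm at most $Cn^{-2/5}$. So resolvents at height at least $\delta/2$ change by at most $C\delta^{-2}n^{-2/5}$ in norm.

Second, we delete the entries joining $I$ to its complement. As $K_j$ has no such entries, this perturbation has rank at most $4n^{1/5}$. So the resolvents change by at most $Cn^{1/5}/\delta$ in trace norm.

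On $I$, the two operators have now become $A$ and $A+\lambda\sqrt{t_j}\,\Xi_n$, with $A$ as in Lemma~\ref{dyson}. The two changes also move $\omega_I$, and this costs a further factor $C\delta^{-2}$. The total error is at most
$$Cn^{-13/100}+C\delta^{-4}n^{-2/5}+C\delta^{-3}n^{-4/5},$$
which is less than $\delta^2=n^{-12/100}$.
\end{proof}

\begin{prop}\label{ac}
For almost every $y$, the operator $H_y$ has purely absolutely continuous spectrum.
\end{prop}

\begin{proof}
Fix a large $j_0$ and put $\Lambda=1/\delta_{j_0}$. For $j\ge j_0$ let
$$h^j_k(E)=\big(\Im G^j_k(E+i\delta_j)-\Lambda\big)_+,\qquad r_j=\E\int_\R h^j_0(E)\,dE .$$
Then $r_{j_0}=0$. Moreover, $\int h^j_k\le\pi$, and $h^j_k$ vanishes for $|E|>M+1$.

Let $j>j_0$, let $I$ be a $j$-block, and put $\vartheta=t_{j-1}^{1/2}$. Take $|E|\le M+1$, and put $z=E+i\delta_j$ and $\omega=\omega_I(z)$. If $\Im m_I(z)<\vartheta$, then $\avg_Ih^j_k(E)<\vartheta$.

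Otherwise $\Im\omega\ge\tau_j\vartheta=\lambda^2\delta_{j-1}/\vartheta$. Let $v_k$ be the Poisson integral of $h_k^{j-1}$. The function $\Im G^{j-1}_k(\,\cdot+i\delta_{j-1})$ is the Poisson integral of its boundary values. Hence
$$\Im G^{j-1}_k(\omega)\le\Lambda+v_k(\omega-i\delta_{j-1})\le\Lambda+(1+C\vartheta)v_k(\omega).$$
For the second inequality we used that the Poisson kernel at height $a'\le a$ is at most $a/a'$ times the kernel at height $a$.

By Lemma~\ref{sub}, we have in both cases
$$\avg_{k\in I}h^j_k(E)\le(1+C\vartheta)\avg_{k\in I}v_k\big(\omega_I(E+i\delta_j)\big)+2\vartheta .$$
For real $s$, the function $1/(s-\omega_I(z))$ maps the upper half-plane to itself and is asymptotic to $-1/z$ at $i\infty$. It is therefore the Stieltjes transform of a probability measure. Consequently
$$\int_\R v_k\big(\omega_I(E+i\delta_j)\big)\,dE=\int_\R h^{j-1}_k(s)\,ds .$$
We integrate over $|E|\le M+1$ and average over blocks. The complement of $Y_j$ contributes at most $\pi/n_j$. We obtain
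$$r_j\le(1+Ct_{j-1}^{1/2})\,r_{j-1}+Ct_{j-1}^{1/2},$$
and so $r_j\le Ct_{j_0}^{1/2}$ for all $j\ge j_0$.

Since $H^j_y\to H_y$ in norm, the measures $\pi^{-1}\Im G^j_0(E+i\delta_j)\,dE$ converge weakly to the spectral measure $\varrho_y$ of $H_y$ at the origin. For every open set $O$ this gives
$$\pi\varrho_y(O)\le\Lambda|O|+\liminf_j\int h^j_0 .$$
By Fatou's lemma, the expected mass of the singular part of $\varrho_y$ is at most $Ct_{j_0}^{1/2}$. Letting $j_0\to\infty$, we see that $\varrho_y$ is almost surely absolutely continuous. By covariance, the same holds at every site.
\end{proof}

To produce intervals we need two properties of $m_I$. They are approximate versions of estimates in \cite{Bi}.

\begin{lem}\label{reg}
Fix $c\in(0,1)$. Let $I$ be a $j$-block with $j$ large, and let $\Im z\ge\delta_j$ and $|z|\le n_j/2$. Then
\begin{enumerate}
\item[(a)] $|\omega_I(z)-z|\le2\sqrt{\tau_j}$;
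\item[(b)] if $\Im m_I(z)\ge c$, then $|m_I'(z)|\le3(c\tau_j)^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the indices. By Lemma~\ref{sub} and Cauchy's estimate, the analytic function $e=m-\tilde m\circ\omega$ satisfies $|e(z)|\le\delta^2$ and $|e'(z)|\le2\delta$. Let $\xi$ be the probability measure with Stieltjes transform $\tilde m$. At the point $z$, put
$$u=\Im m,\qquad h=\Im\omega\ge\delta+\tau u,\qquad a=\int\frac{d\xi(s)}{|s-\omega|^2}.$$
Then $ha=\Im\tilde m(\omega)$ is within $\delta^2$ of $u$. Therefore
$$|\tilde m(\omega)|^2\le a\le\frac{u+\delta^2}{\delta+\tau u}\le\frac1\tau .$$
This gives (a), and also $\tau a\le1$.

Differentiating $\omega=z+\tau\tilde m(\omega)+\tau e$, we get $\omega'\,(1-\tau\tilde m'(\omega))=1+\tau e'$. We have
$$\Re\tilde m'(\omega)=a-2h^2\int\frac{d\xi(s)}{|s-\omega|^4}\le a-2h^2a^2 .$$
If $u\ge c$, it follows that $\Re(1-\tau\tilde m'(\omega))\ge2\tau(c-\delta^2)^2\ge\tau c^2$. Thus $|\omega'|\le2/(\tau c^2)$. Since $m'=(\omega'-1)/\tau$, this gives (b).
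\end{proof}

\begin{prop}\label{int}
Let $\kappa=\E\varrho_y$ be the density of states. Every open set of positive $\kappa$-measure contains an interval on which $\kappa$ dominates a positive multiple of Lebesgue measure.
\end{prop}

\begin{proof}
Let $O$ be a bounded open interval with $\kappa(O)>0$ whose closure lies in the given set. For $y\in Y_j$ let $m_j=m_I$, where $I$ is the $j$-block containing $0$. Put $m_j=0$ outside $Y_j$. Averaging over blocks gives
\begin{equation}\label{mean}
0\le\E\Im G^j_0(E+i\delta_j)-\E\Im m_j(E+i\delta_j)\le(n_j\delta_j)^{-1}.
\end{equation}
The measures $\pi^{-1}\E\Im G^j_0(E+i\delta_j)\,dE$ converge weakly to $\kappa$. So there is $c\in(0,1)$ such that, for every large $j_0$, some $E_0\in O$ satisfies
$$\E\Im m_{j_0}(E_0+i\delta_{j_0})\ge4c .$$

Put $\rho=t_{j_0}^{9/4}$ and $\rho_{j_0}=2\rho$, and let $\rho_j=\rho_{j-1}-2\sqrt{\tau_j}$ for $j>j_0$. Since $\sqrt{\tau_{j_0+1}}=|\lambda|t_{j_0}^{5/2}$, we have $\rho_j\ge\rho$ for all $j\ge j_0$ if $j_0$ is large. Define
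$$R_j=\{z:|\Re z-E_0|\le\rho_j,\ \delta_j\le\Im z\le\rho_j\},\qquad \ell_j(y)=\inf_{R_j}\Im m_j .$$

By Lemma~\ref{reg}(b), the oscillation of $\max(\Im m_{j_0},c)$ on $R_{j_0}$ is at most $18\rho(c\tau_{j_0})^{-2}$. This is less than $c$ for large $j_0$. Hence $\ell_{j_0}\ge\Im m_{j_0}(E_0+i\delta_{j_0})-2c$, and $\E\ell_{j_0}\ge2c$.

Let $j>j_0$, let $I$ be a $j$-block, and put
$$b=\avg_{k\in I}\ell_{j-1}(\hat T^ky)-\frac{2n_{j-1}}{n_j\delta_{j-1}}-\delta_j^2 .$$
At most two $(j-1)$-blocks meet $I$ without being contained in it, and $0\le\ell_{j-1}\le1/\delta_{j-1}$. Therefore $\Im\tilde m_I\ge b+\delta_j^2$ on $R_{j-1}$.

If $z\in R_j$ and $\Im\omega_I(z)\ge\delta_{j-1}$, then $\omega_I(z)\in R_{j-1}$ by Lemma~\ref{reg}(a). Lemma~\ref{sub} then gives
\begin{equation}\label{boot}
\Im m_I(z)\ge b,\qquad\text{and hence}\qquad\Im\omega_I(z)\ge\tau_jb .
\end{equation}
Suppose that $\tau_jb>\delta_{j-1}$. Then the set of $z\in R_j$ with $\Im\omega_I(z)\ge\delta_{j-1}$ is closed, and by \eqref{boot} it is relatively open. It contains the top edge of $R_j$, so it is all of $R_j$. Thus $\inf_{R_j}\Im m_I\ge b$.

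If instead $\tau_jb\le\delta_{j-1}$, we only use $\Im m_I\ge0$. In either case
$$\inf_{R_j}\Im m_I\ge b-\delta_{j-1}/\tau_j=b-t_{j-1}/\lambda^2 .$$
Averaging over blocks yields $\E\ell_j\ge\E\ell_{j-1}-Ct_{j-1}$. For large $j_0$ we conclude that $\E\ell_j\ge c$ for all $j\ge j_0$.

By \eqref{mean}, $\E\Im G^j_0(E+i\delta_j)\ge c$ whenever $|E-E_0|\le\rho$. In the limit, $\kappa\ge(c/\pi)\,dE$ on $[E_0-\rho,E_0+\rho]$. For large $j_0$ this interval lies in the given open set.
\end{proof}

\emph{Proof of Theorem~\ref{slow}:} Parts (a) and (b) follow from Propositions~\ref{ac} and~\ref{int}, respectively. \qed

\medskip

\emph{Proof of the Corollary:} For the first statement take $Y=X$ and $B=J+f$.

For the second, let $Y$ be the orbit closure of $(x,V)$ under $T\times\text{shift}$, in the product topology. Let $\PP$ be any invariant probability measure on $Y$. It projects to $\mu$ by unique ergodicity. Each operator of the resulting family is a strong limit of translates of $J_x+\lambda K_x+V$. So the spectrum of the latter contains the support of the density of states, and Theorem~\ref{slow}(b) applies. \qed

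\subsection{Proof for rapidly decaying hopping}

We first show that a small potential opens a gap of polynomial size for every real band matrix. To do so, we make the sites absorbing and then trade the absorption for a real potential, one site at a time. Until Proposition~\ref{cantor}, constants depend only on $\varepsilon\in(0,1)$ and on a bound $M$ for the norms of the matrices.

Let $A$ be a real symmetric matrix on a finite set. A \emph{port} $p$ consists of a site $x_p$ and a strength $\gamma_p>0$. Consider a finite family of ports with at least one port at each site. Let $Q$ be the matrix whose columns are $\sqrt{\gamma_p}\,e_{x_p}$, and put
$$\Gamma=QQ^\top,\qquad G=(\Gamma+iA)^{-1},\qquad F=2Q^\top GQ,\qquad S=1-F .$$
The matrix $\Gamma$ is diagonal and positive, and
\begin{equation}\label{ward}
G^*\Gamma G=G\Gamma G^*=\Re G .
\end{equation}
Hence $S$ is symmetric and unitary, and $d_p:=\sum_q|F_{pq}|^2=2\Re F_{pp}$.

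Given numbers $\theta_p\in[0,1]$ and a set $P_0$ of ports, let
$$\mathcal D=\sum_{p,q}|F_{pq}|^2(\theta_p-\theta_q)^2+\sum_{q\in P_0}d_q .$$
To \emph{close} a port $p$ with value $w\in\R$ means to delete $p$ and to add $w$ to $A(x_p,x_p)$.

The identity \eqref{close} in the next proof is the single-port comparison of \cite{OAI}, where it is combined with a truncated Cauchy law. We choose the law differently, in order to get an error of order $\delta^2$.

\begin{lem}\label{port}
Let $p\notin P_0$ have strength $\delta\le\varepsilon/2$, and suppose that its site carries another port. Then $p$ can be closed with a value in $[-\varepsilon,\varepsilon]$ so that $\mathcal D$ increases by at most $24\delta^2/\varepsilon^2$.
\end{lem}

\begin{proof}
Let $x=x_p$ and write $G(x,x)=1/(s+\delta)$. After closing with value $w$, this entry becomes $1/(s+iw)$. Since $\Gamma$ remains positive, $\Re s>0$.

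Let $\hat S$ be $S$ without its $p$-th row and column, and let $v=(F_{qp})_{q\ne p}$. By the rank-one resolvent formula, the new scattering matrix is
$$S'=\hat S+\zeta vv^\top,\qquad \zeta=\frac{(iw-\delta)(s+\delta)}{2\delta(s+iw)}=\frac{(s+\delta)^2}{2\delta}\Big(\frac1{s+\delta}-\frac1{s+iw}\Big).$$

Subtract a constant from $\theta$ so that $\theta_p=0$, and regard $\theta$ as a diagonal matrix. By unitarity, the first sum in $\mathcal D$ equals $2\Tr\theta^2-2\Tr(\theta S\theta S^*)$. Closing $p$ therefore changes it by
\begin{equation}\label{close}
-4\Re\big(\zeta\,v^\top\theta\hat S^*\theta v\big)-2|\zeta|^2(v^*\theta v)^2 .
\end{equation}
The second sum changes by $-2\Re\big(\zeta\sum_{q\in P_0}v_q^2\big)$. We have $\|v\|^2\le d_p$ and $\|\theta\|\le1$. So if $w$ is random, the expected increase of $\mathcal D$ is at most $6|\E\zeta|\,d_p$.

Suppose first that $d_p\le4\delta^2/\varepsilon^2$. Then $|\delta G(x,x)|=|F_{pp}|/2\le1/2$. Taking $w=0$, we get $|\zeta|=1/(2|1-\delta G(x,x)|)\le1$, and we are done.

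Otherwise $z_0=1/(s+\delta)$ satisfies $\Re z_0>\delta/\varepsilon^2$. The points $1/(s+iw)$, $w\in\R$, lie on a circle, and $z_0$ lies inside it. Consider the real affine function $L(z)=\Re\big((\varepsilon^2+s^2)z-s\big)$. At a point $z=1/(s+u)$ it equals $\Re\big((\varepsilon^2+u^2)z-u\big)$.

Taking $u=iw$, we see that $L$ vanishes at the endpoints of the arc $\{|w|\le\varepsilon\}$ and is positive on the rest of that arc. Taking $u=\delta$, we see that $L(z_0)>0$. Hence $z_0$ lies in the convex hull of the arc. This means that some probability law on $[-\varepsilon,\varepsilon]$ has $\E\zeta=0$. For some value of $w$, therefore, $\mathcal D$ does not increase.
\end{proof}

\begin{lem}\label{block}
Let $A$ be real symmetric on $\{1,\dots,N\}$, with bandwidth at most $n$ and $\|A\|\le M$. Suppose that $N\ge4n$ and $N^{-2/3}\le\varepsilon/2$. Let $P^-$ and $P^+$ denote the first and the last $n$ sites, as well as the projections onto them. Let $\Gamma=1$ on $P^-\cup P^+$ and $\Gamma=N^{-4/3}$ elsewhere. Then there is a real potential $W$ with $\|W\|\le2\varepsilon$ such that $F=2\Gamma^{1/2}(\Gamma+i(A+W))^{-1}\Gamma^{1/2}$ satisfies
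$$\|F-P^-FP^--P^+FP^+\|\le CnN^{-1/6}.$$
\end{lem}

\begin{proof}
Give each site a port with the strength specified by $\Gamma$. Let $P_0$ consist of those outside $P^-\cup P^+$. At each site of $P_0$ add an auxiliary port of strength $\delta=N^{-2/3}$. The total strength at every site is now at least $\delta$. Let $\theta(x)=x/N$ and $\theta_p=\theta(x_p)$.

Add a constant $t$ to $A$, and let $G$ be the resulting resolvent, with all the ports present. The eigenvalues of $G^{-1}$ lie in the right half-plane, so $\int_\R\Re\Tr G\,dt=\pi N$. We fix $t\in[-\varepsilon,\varepsilon]$ with $\Re\Tr G\le CN$.

The function $\phi\mapsto e^{i\phi N\theta}Ae^{-i\phi N\theta}$ is a trigonometric polynomial of degree at most $n$. Bernstein's inequality gives $\|[\theta,A]\|\le nM/N$. By \eqref{ward},
$$\|Q^\top G\|^2\le1/\delta,\qquad\|GQ\|_{\HS}^2=\Re\Tr G .$$
Since $[\theta,F]=-2iQ^\top G[\theta,A]GQ$, we get
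$$\mathcal D\le4\delta^{-1}(nM/N)^2\Re\Tr G+4N^{-4/3}\Re\Tr G\le Cn^2N^{-1/3}.$$

Now close the auxiliary ports one at a time, using Lemma~\ref{port}. The total increase of $\mathcal D$ is at most $CN\delta^2=CN^{-1/3}$. Let $W$ be $t$ plus the closing values.

The values of $\theta$ on $P^-$ and on $P^+$ differ by at least $1/2$. So the squared Hilbert--Schmidt norm of $F-P^-FP^--P^+FP^+$ is at most $4\mathcal D$.
\end{proof}

\begin{prop}\label{gap}
There are constants $C_1\in\mathbb N$ and $C_2$ with the following property. Let $A$ be real symmetric on $\ell^2(\Z)$, with bandwidth at most $n$ and $\|A\|\le M$. Let $(I_k)_{k\in\Z}$ be a partition of $\Z$ into consecutive intervals with lengths in $[\ell,2\ell]$, where $\ell=C_1n^{12}$. Then there is a real potential $W$ with
$$\|W\|\le3\varepsilon,\qquad\|(A+W)^{-1}\|\le C_2n^{17}.$$
The restriction of $W$ to $I_k$ is determined, in a translation invariant way, by the intervals $I_{k-1},I_k,I_{k+1}$ and the restriction of $A$ to their union.
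\end{prop}

\begin{proof}
Apply Lemma~\ref{block} to the restriction $A_k$ of $A$ to each $I_k$. Let $W^0$, $\Gamma$, $G$ and $F$ be the direct sums of the resulting potentials, absorptions, resolvents and matrices $F$. Let $\eta=Cn\ell^{-1/6}=CC_1^{-1/6}/n$ be the common bound from that lemma.

Put $J_k=P_k^+\cup P_{k+1}^-$. Then $A-\bigoplus A_k=\bigoplus \Delta_k$, where $\Delta_k$ acts on $J_k$ and $\|\Delta_k\|\le M$. Let $W=W^0+\sum_kt_k1_{J_k}$, with $t_k\in[-\varepsilon,\varepsilon]$ to be chosen. Put
$$Z=-1+i\bigoplus_k(\Delta_k+t_k1_{J_k}).$$
As $\Gamma=1$ on every $J_k$, we have
$$i(A+W)=G^{-1}+\Gamma^{1/2}Z\Gamma^{1/2}=G^{-1}\Gamma^{-1/2}\big(1+\tfrac12FZ\big)\Gamma^{1/2}.$$
Both $\|\Gamma^{-1/2}\|^2$ and $\|\Gamma^{1/2}G\|^2$ are at most $(2\ell)^{4/3}$, the latter by \eqref{ward}. Since $\ell^{4/3}=C_1^{4/3}n^{16}$, it suffices to show that $\|(1+\frac12FZ)^{-1}\|\le Cn$.

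Let $F_k$ be the compression of $F$ to $J_k$, and put $f_k=(1-\eta)F_k+\eta$. As $1-F$ is unitary, $\|1-f_k\|\le1-\eta$. So $b_k=2f_k^{-1}-1$ satisfies $\Re b_k>0$. On $J_k$ we have $1+\frac12f_kZ=\frac12f_k\big(b_k+i(\Delta_k+t_k)\big)$, and the inverse of this matrix is
$$1+\big(b_k+i(\Delta_k+t_k)\big)^{-1}\big(1-i(\Delta_k+t_k)\big).$$
By Lemma~\ref{weak}, we can choose $t_k$ so that this has norm at most $Cn$, with $C$ independent of $C_1$.

Let $F'=\bigoplus f_k$, extended by zero off the sets $J_k$. Then $\|(1+\frac12F'Z)^{-1}\|\le Cn$ and $\|F-F'\|\le2\eta$. If $C_1$ is large, a Neumann series completes the estimate. Each choice above depends only on the stated local data, so it can be made by a fixed rule.
\end{proof}

\begin{prop}\label{cantor}
Let $T$ be a minimal homeomorphism of a Cantor set, and let $H$ be a continuous covariant family with decay exponent $\beta>17$. Let $E\in\R$ and $\varepsilon>0$. Then there are $\gamma>0$, a locally constant function $g$ with $\|g\|\le\varepsilon$, and a covariant family $A$ of finite bandwidth with locally constant coefficients, such that for all $x$,
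$$\|((A+g)_x-E)^{-1}\|\le1/\gamma,\qquad\|H_x-A_x\|\le\gamma/2 .$$
In particular, $E$ is not in the spectrum of $H+g$.
\end{prop}

\begin{proof}
For each large $n$, choose a covariant family $A$ of bandwidth at most $n$, with locally constant coefficients, such that $\|H_x-A_x\|\le Cn^{-\beta}$.

Let $\ell$ be as in Proposition~\ref{gap}, applied with $\varepsilon/3$ and $M=\sup\|H_x\|+|E|+1$. Take a nonempty clopen set whose return times are at least $\ell^2$. Cut each column of the associated tower into pieces of lengths $\ell$ and $\ell+1$. This gives a partition of $\Z$ that depends covariantly, and locally constantly, on $x$.

Apply Proposition~\ref{gap} to $A_x-E$ with this partition. By its last statement, the resulting potential has the form $g(T^kx)$ with $g$ locally constant. Take $\gamma=C_2^{-1}n^{-17}$. Since $\beta>17$, we have $Cn^{-\beta}\le\gamma/2$ for large $n$.
\end{proof}

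We turn to the rotation $Tx=x+\alpha$. Doubling each point of the orbit $\Z\alpha$ turns the circle into a Cantor set, on which $T$ is still minimal. The locally constant functions there are the step functions whose finitely many jumps lie in $\Z\alpha$.

Let $g$, $A$ and $\gamma$ be given by Proposition~\ref{cantor} for this system. We must remove the jumps of $g$ without closing the gap. Put
$$V^\pm(k)=g(k\alpha\pm0),\qquad L^\pm=H_0+V^\pm-E .$$
The operators $L^\pm$ are invertible, and $\mathcal S=\{k:V^+(k)\ne V^-(k)\}$ is finite.

\begin{lem}\label{index}
We have $\iota(L^-,L^+)=0$.
\end{lem}

\begin{proof}
Put $N_x=(A+g)_x-E$, and let $N^\pm$ be its values at the two copies of $0$. The segments from $L^\pm$ to $N^\pm$ consist of invertible operators. By Lemma~\ref{flow}, $\iota(L^-,L^+)=\iota(N^-,N^+)$.

The spectra of $N^\pm$ lie in two compact intervals on either side of $0$. By the Bernstein--Walsh theorem, there are polynomials $q_j$ of degree at most $j$ that converge to $1_{(0,\infty)}$ on these intervals at a geometric rate. The operator $D_j=q_j(N^+)-q_j(N^-)$ has $O(j)$ nonzero rows. Hence $D_{j+1}-D_j$ has geometrically small trace norm, and $\Tr D_j\to\iota(N^-,N^+)$.

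Finally, $\Tr D_j$ is the sum of all the jumps of the step function $x\mapsto q_j(N_x)(0,0)$ on the circle. This sum is zero.
\end{proof}

\begin{lem}\label{path}
There are a finite set $\mathcal S'\supset\mathcal S$ and a continuous path of real potentials $W_s$, $0\le s\le1$, supported in $\mathcal S'$, such that $W_0=0$, $W_1=V^+-V^-$, $\|V^-+W_s\|\le2\varepsilon$, and $L^-+W_s$ is invertible for all $s$.
\end{lem}

\begin{proof}
Let $G=(L^-)^{-1}$, and join two sites when the corresponding entry of $G$ is nonzero. This graph is connected. Otherwise $G$, and hence $L^-$, would be block diagonal, contradicting $H_0(k,k+1)\ne0$. Let $\mathcal S'$ be a finite set containing $\mathcal S$ and a shortest path between any two points of $\mathcal S$.

For $W$ supported in $\mathcal S'$, the entry $(L^-+W)^{-1}(k,l)$ is a rational function of $W$. For distinct $k,l\in\mathcal S$ it is not identically zero. Indeed, consider its Neumann series and the monomial $\prod W(r)$, taken over the interior vertices $r$ of the chosen shortest path. Only that path contributes to this monomial, so the coefficient is nonzero.

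We can therefore choose an arbitrarily small $U$, supported in $\mathcal S'$, with the following property. For every $R\subset\mathcal S$, the operator
$$L^R=L^-+U+1_R(V^+-V^-)$$
is invertible, and its inverse has no zero entry $(k,l)$ with $k\ne l$ in $\mathcal S$. For small $U$, the segments from $L^-$ to $L^\emptyset$ and from $L^{\mathcal S}$ to $L^+$ consist of invertible operators. It remains to join $L^\emptyset$ to $L^{\mathcal S}$, keeping each coordinate between its initial and final values.

Suppose that we have reached $L^R$ in this way, with $R\ne\mathcal S$. By Lemmas~\ref{flow} and~\ref{index}, $\iota(L^R,L^{\mathcal S})=0$. If the segment from $L^R$ to $L^{R\cup\{k\}}$ consists of invertible operators for some $k\in\mathcal S\setminus R$, we follow it.

Otherwise each such segment contains a noninvertible operator. Then $V^+-V^-$ cannot have constant sign on $\mathcal S\setminus R$, since Lemma~\ref{flow} would give $\iota(L^R,L^{\mathcal S})\ne0$. Choose $k,l\in\mathcal S\setminus R$ with
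$$a_1=(V^+-V^-)(k)>0,\qquad b_1=-(V^+-V^-)(l)>0 .$$
Adding $a$ at $k$ and $-b$ at $l$ to $L^R$ gives the perturbation determinant
$$(1-a/a_0)(1-b/b_0)+ab\,\big((L^R)^{-1}(k,l)\big)^2,$$
where $a_0\in(0,a_1)$ and $b_0\in(0,b_1)$ are the noninvertible points of the two segments.

This determinant is positive along the broken line from $(0,0)$ through $(a_0,b_0)$ to $(a_1,b_1)$. So we reach $L^{R\cup\{k,l\}}$ through invertible operators. Induction on $|R|$ finishes the proof.
\end{proof}

\emph{Proof of Theorem~\ref{fast}:} For each $E$, the set of $f$ with $E\notin\sigma((H+f)_x)$ is open. By Baire's theorem, applied to rational $E$, it suffices to show that this set is dense. Since $H+f$ satisfies the same hypotheses as $H$, it suffices to find arbitrarily small functions in it. For a Cantor system, this is Proposition~\ref{cantor}.

For the rotation, take $g$ right-continuous, and let $W_s$ be as in Lemma~\ref{path}. For small $\sigma>0$, define
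$$g_\sigma(k\alpha+s\sigma)=V^-(k)+W_s(k)\qquad(k\in\mathcal S',\ 0\le s\le1),$$
and $g_\sigma=g$ elsewhere. Then $g_\sigma$ is continuous and $\|g_\sigma\|\le2\varepsilon$. Write $N^\sigma_x=(H+g_\sigma)_x-E$. Choose $\gamma'>0$ such that the inverses of all the operators $(H+g)_x-E$ and $L^-+W_s$ have norm at most $1/\gamma'$.

Fix an integer $r$. We claim that for small $\sigma$,
\begin{equation}\label{local}
\|N_x^\sigma\psi\|\ge\tfrac12\gamma'\|\psi\|
\end{equation}
for all $x$ and all $\psi$ supported in an interval of length $2r$. This is clear if $g_\sigma(x+k\alpha)=g(x+k\alpha)$ on that interval.

Otherwise, by covariance, we may assume that $x=s\sigma$ with $s\in[0,1]$. The interval then lies in $[-r',r']$, where $r'=2r+\max_{k\in\mathcal S'}|k|$. For small $\sigma$, the arcs $[k\alpha,k\alpha+\sigma]$, $|k|\le r'$, are disjoint and $g$ is constant on each of them. So $g_\sigma(x+k\alpha)=V^-(k)+W_s(k)$ for $|k|\le r'$.

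The map $x\mapsto H_x$ is norm continuous, because $T$ is an isometry and $H$ is a uniform limit of continuous families of finite bandwidth. Thus $\|H_{s\sigma}-H_0\|\le\gamma'/2$ for small $\sigma$, and \eqref{local} follows.

Finally, let $\chi$ be smooth and supported in $[-1,1]$, with $\sum_{p\in\Z}\chi(t-p)^2=1$. Put $\chi_p(k)=\chi(k/r-p)$. For a family $A'$ of finite bandwidth,
$$\sum_p\|[A'_x,\chi_p]\psi\|^2\le C_{A'}r^{-2}\|\psi\|^2 .$$
Choose $A'$ within $\gamma'/16$ of $H$, and then choose $r$ large. We obtain
$$\Big(\sum_p\|[H_x,\chi_p]\psi\|^2\Big)^{1/2}\le\tfrac14\gamma'\|\psi\| .$$
Applying \eqref{local} to each $\chi_p\psi$ gives $\|N^\sigma_x\psi\|\ge\frac14\gamma'\|\psi\|$ for all $\psi\in\ell^2(\Z)$. Hence $E$ is not in the spectrum of $H+g_\sigma$. \qed

\end{document}
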